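\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
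\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Central $L$-values over solvable extensions]{Central $L$-values of elliptic curves over solvable extensions with prescribed Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F41, 11F67, 11G40, 11R32.}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ with $L(E,1)\neq 0$ and no rational isogeny of prime degree. We prove that every non-trivial semiabelian group is the Galois group of infinitely many totally real fields $F$ with $L(E/F,1)\neq 0$. This covers all solvable Galois groups of fields of degree at most $7$, and extends a theorem of Fischer--Nordentoft on abelian groups. Under mild conditions on $E$ we also treat every solvable group whose non-abelian Sylow subgroups belong to good ordinary primes $p\geq 5$. For nilpotent groups in these classes, and for $A_4$ and $S_4$, our lower bound for the number of fields has the exponent predicted by Malle.
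\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$, and let $F$ be a finite solvable Galois extension of $\Q$. By modularity and Langlands' base change \cite{Langlands}, the $L$-series $L(E/F,s)$ is entire. The conjecture of Birch and Swinnerton-Dyer asserts that $E(F)$ is finite exactly when $L(E/F,1)\neq 0$. The problem of Diophantine stability, begun by Mazur--Rubin \cite{MR}, is to find fields of a given type over which $E$ has no new points. For curves of rank zero, its analytic form is the following.

\begin{ques}\label{Question}
Assume that $L(E,1)\neq 0$, and let $G\neq 1$ be a finite solvable group. Are there infinitely many Galois extensions $F/\Q$ with group $G$ such that $L(E/F,1)\neq 0$?
\end{ques}

For $G=\Z/2\Z$ the answer is yes, by the analytic theory of quadratic twists (see Friedberg--Hoffstein \cite{FH}). Fearnley--Kisilevsky--Kuwata \cite{FKK} treated cyclic groups of large prime order by congruences between modular symbols, and Kriz--Nordentoft \cite{KN} developed such congruences into the theory of horizontal $p$-adic $L$-functions. Recently Fischer--Nordentoft \cite{FN} answered the question for all abelian $G$, provided $E[p]$ is irreducible for every $p$. For non-abelian groups there are results on ranks, obtained by descent. Pathak--Ray \cite{PR1}\cite{PR2} treat certain non-abelian extensions, including those of $p$-power degree when $p\geq5$ and the $p$-Selmer group vanishes, and Keliher \cite{Keliher} treats quartic fields of type $A_4$ and $S_4$. In this paper we answer Question \ref{Question} for a large class of non-abelian groups.

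A \emph{supplement chain} of a finite group $G$ is a sequence of subgroups
\begin{equation}\label{chain}
G=G_0\supset G_1\supset\cdots\supset G_r=1,\qquad G_{i-1}=U_iG_i,
\end{equation}
where $U_i\neq1$ is a normal $p_i$-subgroup of $G_{i-1}$ for some prime $p_i$. Every solvable group has one, because the Fitting subgroup of a non-trivial solvable group is not contained in its Frattini subgroup. The group $G$ is \emph{semiabelian} if all the $U_i$ can be taken abelian (see \cite{Dentzer}). Examples are the dihedral groups, $A_4$, $S_4$, nilpotent groups of class two, solvable groups with abelian Sylow subgroups, and iterated wreath products of cyclic groups.

We call an abelian variety $A/\Q$ \emph{modular} if it is isogenous to a product of the abelian varieties attached to newforms of weight $2$. Let $C$ be its conductor. For a prime $p$, put
\begin{equation}\label{Sp}
\cS_p=\{q\text{ prime}\ :\ q\nmid C,\ q\equiv 1\bmod p,\ p\nmid |A(\F_q)|\}.
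\end{equation}
These are the silent primes of \cite{MR}, called orderly in \cite{KN}\cite{FN}. Fix any finite set $\Sigma$ of primes. Let $N(A,G;X)$ be the number of totally real Galois extensions $F/\Q$ with group $G$ and discriminant at most $X$, in which every prime of $\Sigma$ splits completely, and for which $L(A/F,1)\neq 0$. Finally, put
$$
a(G)=\frac{p}{(p-1)|G|},
$$
where $p$ is the least prime such that $G$ has a non-trivial normal $p$-subgroup. Our first theorem is as follows.

\begin{thm}\label{ThmA}
Let $A/\Q$ be a modular abelian variety with $L(A,1)\neq 0$. Let $G\neq 1$ be a semiabelian group such that $\cS_p\neq\emptyset$ for every prime $p$ dividing $|G|$. Then there is $\kappa<1$ such that
\begin{equation}\label{count}
N(A,G;X)\gg X^{a(G)}/(\log X)^{\kappa}\qquad (X\to\infty).
\end{equation}
\end{thm}

The set $\cS_p$ is non-empty for all large $p$ by \cite{FN}. For an elliptic curve it is non-empty whenever $E[p]$ is irreducible (Lemma \ref{irreducible}). Hence we have the following result.

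\begin{cor}\label{CorA}
If $E$ has no rational isogeny of prime degree, then Question \ref{Question} has a positive answer for every semiabelian group.
\end{cor}

At ordinary primes we can allow the groups $U_i$ to be non-abelian.

\begin{thm}\label{ThmB}
Let $E/\Q$ be an elliptic curve with $L(E,1)\neq 0$ and with a prime of multiplicative reduction. Let $G\neq 1$ be a solvable group with a chain \eqref{chain} such that, for each $i$, one of the following holds:
\begin{enumerate}
\item $U_i$ is abelian and $E[p_i]$ is irreducible;
\item $p_i\geq 5$ is a prime of good ordinary reduction, and $\Gal(\Q(E[p_i])/\Q)=\GL_2(\F_{p_i})$.
\end{enumerate}
Then \eqref{count} holds for $A=E$.
\end{thm}

\begin{cor}\label{CorB}
Let $E$ and $G$ be as in Theorem \ref{ThmB}. There are infinitely many totally real fields $F$ with Galois group $G$ such that $E(F)=E(\Q)$, the group $\Sha(E/F)$ is finite, and $L(E,\rho,s)$ is holomorphic and non-zero at $s=1$ for every complex representation $\rho$ of $\Gal(F/\Q)$.
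\end{cor}

The factors of $L(E/F,s)$ have arbitrarily large degree over $\Q$, so the modular symbols of $E$ itself do not see them. We therefore build $F$ in stages, and at each stage use the Hilbert modular symbols of the field already constructed. To keep the next field Galois over $\Q$, we need a single character such that all products of its conjugates give non-zero central values. We multiply these values together, and show that the product cannot vanish for all characters unless its value at the trivial character is highly divisible by $p$. Forcing divisibility by summing over a group of characters is due to Zhao \cite{Zhao}, and was carried out with modular symbols by Cai--Li--Zhai \cite{CLZ} and Zhai \cite{Zhai}. Products of twisted values, and the passage from one prime $p$ to the next, appear for abelian groups in \cite{KN}\cite{FN}. For a non-abelian $U_i$ we apply a similar sum to a determinant attached to the Selmer group, and return to $L$-values by a theorem of Wan.

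\begin{remark}
Every solvable transitive group of degree at most $7$ is semiabelian. Indeed, it is a subgroup of $S_4\times\Z/2\Z$, of $S_3\wr\Z/2\Z$, or of the affine group of $\F_5$ or $\F_7$. The exponent $a(G)$ is that of Malle's conjecture \cite{Malle} whenever the least prime factor of $|G|$ divides the order of the Fitting subgroup. Corollary \ref{CorA} applies to a positive proportion of elliptic curves, for instance to $y^2+xy=x^3-x^2-8x-7$ of conductor $109$ (see the introduction of \cite{FN}).
\end{remark}

\begin{remark}
We do not answer Question \ref{Question} in full. The smallest group not covered is $\SL_2(\F_3)$. Our argument also gives nothing when $\cS_p$ is empty for a prime $p$ dividing $|G|$, as happens when $E(\Q)$ has a point of order $p$.
\end{remark}

\section{Auxiliary primes}

From now on $A$ is a modular abelian variety, and $\Sigma$ is enlarged to contain all primes dividing $C|G|$. The letter $p$ denotes a prime in $\Sigma$. We write $G_K$ for the absolute Galois group of a field $K$, and $G_v\subset G_\Q$ for a decomposition group at $v$. A number field $F$ is \emph{admissible} if it is totally real, Galois and solvable over $\Q$, and every prime of $\Sigma$ splits completely in it. Such an $F$ is linearly disjoint from $\Q(A[p],\mu_p)$, since their intersection is unramified at every prime.

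\begin{lem}\label{irreducible}
If $A=E$ is an elliptic curve and $E[p]$ is irreducible, then $\cS_p\neq\emptyset$.
\end{lem}

\begin{proof}
Compare \cite[\S2]{FN}. If $\cS_p$ is empty, then by Chebotarev's theorem every element of $G_{\Q(\mu_p)}$ has eigenvalue $1$ on $E[p]$, and so is unipotent. The image of $G_{\Q(\mu_p)}$ is then a normal $p$-subgroup of the image of $G_\Q$, and is trivial by irreducibility. So $G_\Q$ acts through a cyclic group of order dividing $p-1$, and $E[p]$ is reducible.
\end{proof}

\begin{lem}\label{characters}
Assume $\cS_p\neq\emptyset$. Let $F$ be admissible, and let $n>1$ be a power of $p$. There is a Chebotarev set $\cQ\subset\cS_p$ of positive density, consisting of primes outside $\Sigma$ which split completely in $F$, with the following property. For $q\in\cQ$ and a prime $\fq\mid q$ of $F$, there is a character $\psi_q:G_F\to\mu_n$ which has order $n$ on inertia at $\fq$, is unramified at all other primes, and is trivial at all places above $\Sigma\cup\{\infty\}$.
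\end{lem}

\begin{proof}
Choose a finite Galois-stable set $T$ of places of $F$, containing those above $\Sigma\cup\{\infty\}$, such that the ring $\cO_T$ of $T$-integers is principal. Then
$$
\A_F^\times\Big/F^\times\prod_{v\in T}F_v^\times\ \cong\ \Big(\prod_{v\notin T}\cO_v^\times\Big)\Big/\cO_T^\times .
$$
Put $M=F(\mu_n,(\cO_T^\times)^{1/n})$. If $q$ is prime to $T$ and splits completely in $M$, the $n$-th power residue symbol modulo $\fq$ is trivial on $\cO_T^\times$, and defines the required character.

By hypothesis and linear disjointness, there is $\sigma\in G_{F(\mu_p)}$ such that $\sigma-1$ is invertible on $A[p]$. As $M/F(\mu_p)$ is a $p$-extension, $\sigma^{p^j}$ lies in $G_M$ for some $j$. Moreover $\sigma^{p^j}-1=(\sigma-1)^{p^j}$ is invertible on $A[p]$. Take for $\cQ$ the primes prime to $T$ whose Frobenius in $M(A[p])$ is conjugate to $\sigma^{p^j}$.
\end{proof}

The rest of this section is needed only for Theorem \ref{ThmB}. We use the following case of Neukirch's theorem (\cite{Neukirch}, \cite[Theorem 9.5.5]{NSW}). Let $\Gamma\to\overline\Gamma$ be a surjection of finite groups whose kernel is a $p$-group with $p$ odd, and let $\varphi:G_\Q\to\overline\Gamma$ be a surjection cutting out a totally real field. If $\varphi$ lifts to $\Gamma$ on every $G_v$, then it has a surjective lift which agrees, up to conjugacy, with given local lifts at any finite set of places.

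\begin{prop}\label{embedding}
Let $A=E$ be an elliptic curve with $\Gal(\Q(E[p])/\Q)=\GL_2(\F_p)$, where $p\geq5$. Let $F$ be admissible with group $H$, and let $P$ be a finite $p$-group with an action of $H$. There is an admissible field $M\supset F$ with $\Gal(M/\Q)=P\rtimes H$ and $\Gal(M/F)=P$, such that every prime ramified in $M/F$ lies over a prime of $\cS_p$ which splits completely in $F$.
\end{prop}

\begin{proof}
We follow the construction of Scholz, Shafarevich and Neukirch, with an extra condition on the Frobenius elements. Put $\Gamma=P\rtimes H$, and let $\Sigma'$ consist of $\Sigma$ and the primes ramified in $F$. Descending along a chief series of $\Gamma$ inside $P$, we construct for each term $P'$ a surjection $\varphi:G_\Q\to\Gamma/P'$ lifting $G_\Q\to H$ such that
\begin{enumerate}
\item[(a)] for $v\in\Sigma'$, the restriction $\varphi|_{G_v}$ is conjugate to the composite $G_v\to H\subset\Gamma/P'$;
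\item[(b)] if $q\notin\Sigma'$ is ramified, then $q\in\cS_p$, $q\equiv1\bmod|P|$, and $\varphi(G_q)$ is a cyclic subgroup of $P/P'$.
\end{enumerate}
The field cut out by $\varphi$ is Galois of odd degree over $F$, so it is totally real. The case $P'=P$ is trivial, and the case $P'=1$ is the proposition.

Let $P''$ be the next term, so that $Z=P'/P''$ is a simple $\F_p[G_\Q]$-module. On every $G_v$ the map $\varphi$ lifts to $\Gamma/P''$. This is clear on $\Sigma'$ and at unramified places. At the primes in (b) there is a lift with cyclic image, because $G_q^{\rm ab}/|P|\cong(\Z/|P|\Z)^2$. Neukirch's theorem gives a surjective lift $\varphi'$ satisfying (a), and satisfying (b) at the primes where $\varphi$ ramifies.

Let $S\supset\Sigma'$ be a finite set which contains the primes ramified in $\varphi'$, and unramified primes whose Frobenius elements meet every conjugacy class of $\Gamma/P''$. If $\varphi'$ is ramified at $v\in S$ and $\varphi$ is not, choose $\eta_v\in H^1(G_v,Z)$ whose twist of $\varphi'|_{G_v}$ is unramified. Put $\eta_v=0$ at the other $v\in S$. Let $M_0$ be the compositum of $\Q(\mu_{|P|})$ and the field cut out by $\varphi'$. It is enough to find $\varepsilon\in H^1(\Q,Z)$ with restrictions $\eta_v$ on $S$, such that each $q\notin S$ at which $\varepsilon$ ramifies lies in $\cS_p$, splits completely in $M_0$, and has a Frobenius element on which $\varepsilon$ vanishes. The twist of $\varphi'$ by $\varepsilon$ then satisfies (a) and (b), and it is surjective because its image meets every conjugacy class.

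We first prove a claim. Let $S'\supset S$ be finite, and let $\xi_v\in H^1(G_v,Z)$ be given for $v\in S'$. Let $M_1$ be a finite $p$-extension of $M_0$ which is the compositum of $\Q(\mu_{|P|})$ and a totally real Galois extension of $\Q$, and let $\sigma_1\in\Gal(M_1/M_0)$. \emph{Then there is a prime $q\in\cS_p\setminus S'$ with Frobenius $\sigma_1$ in $M_1$, and a class in $H^1(\Q,Z)$, unramified outside $S'\cup\{q\}$, with restrictions $\xi_v$ on $S'$.}

Let $B=\Hom(Z,\mu_p)$, and let $Y\subset H^1(\Q,B)$ be the finite group of classes unramified outside $S'$. Complex conjugation is central in $\Gal(M_1/\Q)$ and acts by $-1$ on $B$. So $H^1(\Gal(M_1/\Q),B)=0$, and each non-zero $y\in Y$ maps $G_{M_1}$ onto the simple module $B$. Fix $z\neq0$ in $Z$, and identify $\mu_p$ with $\frac1p\Z/\Z$. It follows that $\sigma\mapsto(y\mapsto y(\sigma)(z))$ maps $G_{M_1}$ onto the dual of $Y$. Hence $\sigma_1$ has a lift $\sigma$ with
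\begin{equation}\label{functional}
y(\sigma)(z)=\sum_{v\in S'}\mathrm{inv}_v(\xi_v\cup y)\qquad(y\in Y).
\end{equation}
The field $M_2$ cut out by $Y$ over $M_1$ is a $p$-extension of $F(\mu_p)$, while $\Gal(F(E[p])/F(\mu_p))=\SL_2(\F_p)$ is perfect. So we may also require $\sigma$ to act by $-1$ on $E[p]$. Choose $q\notin S'$ with Frobenius $\sigma$ in $M_2(E[p])$. Then $q\in\cS_p$. By \eqref{functional}, $(\xi_v)$ is orthogonal to every $y\in Y$ which is trivial at $q$, and the claim follows from Poitou--Tate duality.

We now use the claim repeatedly to choose primes $q_j\in\cS_p$ split in $M_0$, Frobenius elements $\gamma_j\in G_{q_j}$, and classes $\varepsilon_j$ unramified outside $S\cup\{q_j\}$ with restrictions $\frac12\eta_v$ on $S$. Writing $s_i=\varepsilon_i(\gamma_i)$, we require that
$$
\varepsilon_j(\gamma_i)=-s_i\quad\text{and}\quad\varepsilon_i(\gamma_j)=-s_i\qquad(i<j).
$$
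The first requirement is an unramified local condition on $\varepsilon_j$ at $q_i$. For the second, we may assume that each $\varepsilon_i$ ramifies at $q_i$, since otherwise $\varepsilon=2\varepsilon_i$ already works. Then $(\varepsilon_i)_{i<j}$ maps $G_{M_0}$ onto $Z^{j-1}$, and the requirement is a choice of $\sigma_1$ in the field $M_1$ cut out by these classes. Since $Z$ is finite, $s_i=s_j$ for some $i<j$. The class $\varepsilon=\varepsilon_i+\varepsilon_j$ vanishes on $\gamma_i$ and $\gamma_j$, as required.
\end{proof}

\section{Hilbert modular symbols}

Let $F$ be admissible of degree $d$. By base change, $L(A/F,s)=\prod_iL(\pi_i,s-\frac12)$, where the $\pi_i$ are unitary automorphic representations of $\GL_2(\A_F)$ generated by Hilbert newforms of parallel weight $2$. They are cuspidal, because a representation with discrete series at infinity is not induced from a totally real quadratic extension. Our $L$-series have no archimedean factors. In the first two subsections, $\pi$ is one of the $\pi_i$. The material there goes back to Manin \cite{Manin} (see also \cite{Dimitrov}); we include the arguments because we need uniformity in the modulus.

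\subsection{Modular symbols}
Let $\fn$ be the conductor of $\pi$, let $\omega$ be its central character, and let $\fd$ be the different of $F$. Let $\phi\in\pi$ be the holomorphic new vector. It is invariant under the group $K_1(\fn)$ of integral matrices with bottom row congruent to $(0,1)$ modulo $\fn$. We scale $\phi$ so that its Whittaker function $\prod_vW_v$ has first non-zero coefficient $1$ at each finite place, and has Mellin transform $1$ at $s=\frac12$ at each real place. For $\fq\nmid\fn$, let $a_\fq$ be the Hecke eigenvalue, so that for unramified $\chi$ we have
\begin{equation}\label{euler}
L(\pi_\fq\otimes\chi_\fq,\tfrac12)^{-1}=1-\frac{a_\fq\chi(\fq)}{N\fq}+\frac{\omega(\fq)\chi(\fq)^2}{N\fq}.
\end{equation}

Fix uniformisers $\varpi_\fq$. Let $\fm$ be a square-free ideal prime to $\fn\fd$. Let $b_\fm$ be the adele equal to $\varpi_\fq^{-1}$ at $\fq\mid\fm$ and to $0$ elsewhere, and let $U(\fm)\subset\widehat\cO_F^\times$ be the group of units congruent to $1$ modulo $\fm$. The space $F^\times\backslash\A_F^\times/U(\fm)$ is a manifold of dimension $d$, whose components $D_x$ are indexed by the narrow ray class group $\Cl^+(\fm)$. We define
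$$
[x]_\fm=\int_{D_x}\phi\begin{pmatrix}y&yb_\fm\\0&1\end{pmatrix}d^\times y_\infty,
\qquad
\theta_\fm(\chi)=\sum_{x\in\Cl^+(\fm)}\chi(x)[x]_\fm .
$$

\begin{prop}\label{birch}
Let $\chi$ be a character of $\Cl^+(\fm)$ which is trivial at the real places. Then
$$
\theta_\fm(\chi)=\chi(\fd)^{-1}L(\pi\otimes\chi,\tfrac12)\prod_{\fq\mid\fm}e_\fq(\chi).
$$
Here $e_\fq(\chi)$ is a Gauss sum depending only on $\chi_\fq$ if $\chi$ is ramified at $\fq$, and otherwise
$$
e_\fq(\chi)=a_\fq\chi(\fq)-\omega(\fq)\chi(\fq)^2-1 .
$$
\end{prop}

\begin{proof}
Give $\widehat\cO_F^\times$ volume $1$, and let $\mathbf e$ be the standard additive character. Unfolding the Whittaker expansion shows that $\theta_\fm(\chi)$ is the value at $s=\frac12$ of the analytic continuation of
$$
\prod_{\fq\mid\fm}(N\fq-1)\cdot\prod_v\int_{F_v^\times}W_v\begin{pmatrix}y&0\\0&1\end{pmatrix}\mathbf e_v(yb_{\fm,v})\chi_v(y)|y|_v^{s-1/2}d^\times y .
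$$
The places $v\nmid\fm$ contribute $\chi(\fd)^{-1}$ and their Euler factors. Let $\fq\mid\fm$. If $\chi_\fq$ is ramified, only the units contribute, and they give a Gauss sum divided by $N\fq-1$. If $\chi_\fq$ is unramified, the units contribute $-1/(N\fq-1)$ and the non-units contribute $L_\fq-1$, where $L_\fq$ is the Euler factor. Finally, $(N\fq-1)(L_\fq-1)-1=L_\fq e_\fq(\chi)$ at $s=\frac12$, by \eqref{euler}.
\end{proof}

\subsection{The group of periods}

\begin{prop}\label{periods}
There is a finitely generated subgroup $\mathcal L_\pi\subset\C$ which contains $[x]_\fm$ for all $\fm$ and all $x$.
\end{prop}

\begin{proof}
Let $\mathcal Y$ be the Hilbert modular variety of level $K_1(\fn)$. The form $\phi$ defines a closed, rapidly decreasing $d$-form $\Omega$ on the orbifold $\mathcal Y$. By \cite{Borel}, it differs from a compactly supported closed form by the derivative of a rapidly decreasing form. The matrix in the definition of $[x]_\fm$ gives a proper map $D_x\to\mathcal Y$, along which $\Omega$ pulls back to a fixed constant times the integrand. By Stokes' theorem, $[x]_\fm$ is therefore the pairing of a fixed class in $H^d_c(\mathcal Y,\C)$ with a class in the Borel--Moore homology group $H_d^{\rm BM}(\mathcal Y,\Z)$. That group is finitely generated and does not depend on $\fm$.
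\end{proof}

\subsection{Integrality at $p$}\label{integrality}
Assume now that $L(A/F,1)\neq0$ and $\cS_p\neq\emptyset$. Put $H=\Gal(F/\Q)$, and let $n>1$ be a power of $p$. Take $\cQ$ as in Lemma \ref{characters}, and fix one prime $\fq$ and one character $\psi_q$ for each $q\in\cQ$. For a finite set $J\subset\cQ$, let $X_J\cong(\Z/n\Z)^J$ be the group generated by the $\psi_q$ with $q\in J$, and let $\fm_J=\prod_{q\in J}q\cO_F$. For $\psi\in X_J$ and $c=\sum c_\sigma\sigma\in(\Z/n\Z)[H]$, we put $\psi^c=\prod_\sigma(\psi^\sigma)^{c_\sigma}$. This is a character of $\Cl^+(\fm_J)$.

Let $R\subset\C$ be the ring of integers of a number field containing $\mu_n$, the Hecke eigenvalues of all the $\pi_i$, and the values of their central characters. Fix a prime $\fp\mid p$ of $R$. The $R$-module $R\mathcal L_{\pi_i}$ is finitely generated and torsion-free, and it contains $L(\pi_i,\frac12)\neq0$. So there is an $R$-linear map $\lambda_i:R\mathcal L_{\pi_i}\to R$ with $\lambda_i(L(\pi_i,\frac12))\neq0$. Writing $\theta_{i,\fm}$ for the sums attached to $\pi_i$, we define
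$$
\Theta_J(\psi)=\prod_i\ \prod_{c\in(\Z/n\Z)[H]}\lambda_i\big(\theta_{i,\fm_J}(\psi^c)\big)\qquad(\psi\in X_J).
$$
Let $F_\psi$ be the abelian extension of $F$ cut out by all the $\psi^c$. It is admissible.

\begin{prop}\label{Theta}
The functions $\Theta_J$ have the following properties.
\begin{enumerate}
\item $\Theta_J$ is an $R$-linear combination of characters of $X_J$, and $\Theta_\emptyset(1)\neq0$.
\item If $J\subset J'$ and $\psi\in X_J$, then $\Theta_{J'}(\psi)=u(\psi)\Theta_J(\psi)$, where $u(\psi)\in R$ has a non-zero residue modulo $\fp$ which does not depend on $\psi$.
\item If $\Theta_J(\psi)\neq0$, then $L(A/F_\psi,1)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Each factor of $\Theta_J$ equals $\sum_x\lambda_i([x]_{\fm_J})\psi^c(x)$, and $\psi\mapsto\psi^c(x)$ is a character of $X_J$. Together with the choice of $\lambda_i$, this gives (1).

By Proposition \ref{birch}, $u(\psi)$ is a product of factors $e_{\fq'}(\psi^c)$, where $\fq'$ lies over a prime $q\in J'\setminus J$. The character $\psi^c$ is unramified there, and its values are congruent to $1$ modulo $\fp$. Since $N\fq'=q\equiv1\bmod p$, we have
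$$
e_{\fq'}(\psi^c)\equiv-(1-a_{\fq'}+\omega(\fq')q)\bmod\fp .
$$
The right-hand side divides $|A(\F_q)|$, which is prime to $p$. This proves (2).

For (3), Proposition \ref{birch} shows that every $L(\pi_i\otimes\psi^c,\frac12)$ is non-zero, and $L(A/F_\psi,1)$ is a product of these numbers.
\end{proof}

\begin{lem}\label{sum}
Let $X\cong(\Z/n\Z)^r$, and let $\Theta$ be an $R$-linear combination of characters of $X$. If $\Theta$ vanishes outside the subgroup $X^p$ of $p$-th powers, then $\Theta(1)\in p^rR$.
\end{lem}

\begin{proof}
Write $\Theta=\sum_\xi b_\xi\xi$ with $b_\xi\in R$. Then $|X|b_\xi=\sum_{\psi\in X^p}\Theta(\psi)\xi(\psi)^{-1}$, so $b_\xi$ depends only on the restriction of $\xi$ to $X^p$. Each restriction occurs $p^r$ times in the sum $\Theta(1)=\sum_\xi b_\xi$.
\end{proof}

\section{Non-vanishing over split extensions}

We call a field $F$ \emph{good} if it is admissible and $L(A/F,1)\neq0$, and we call a finite group good if it is the Galois group of a good field.

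\begin{lem}\label{subfield}
A subfield of a good field which is Galois over $\Q$ is good. In particular, quotients of good groups are good.
\end{lem}

\begin{proof}
The larger field is reached from the smaller one by a tower of cyclic extensions. At each step the quotient of the two $L$-series is a product of $L$-series of cuspidal representations, and so is entire.
\end{proof}

\begin{thm}\label{abelian}
Assume $\cS_p\neq\emptyset$. If $H$ is good and $V$ is a finite abelian $p$-group with an action of $H$, then $V\rtimes H$ is good.
\end{thm}

\begin{proof}
We first take $V=(\Z/n\Z)[H]$. Let $F$ be a good field with group $H$, and use the notation of \S\ref{integrality}. By Proposition \ref{Theta}, $\ord_\fp\Theta_J(1)$ is finite and independent of $J$. If $|J|$ exceeds this number, Lemma \ref{sum} gives $\psi\in X_J\setminus X_J^p$ with $\Theta_J(\psi)\neq0$. The field $F_\psi$ is then good.

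For some $q\in J$, the character $\psi$ has order $n$ on inertia at $\fq$, and it is unramified at the other primes above $q$. As $q$ splits completely in $F$, the map $c\mapsto\psi^c$ is injective. So $\Gal(F_\psi/F)$ is free of rank one over $(\Z/n\Z)[H]$. The second cohomology of $H$ with values in this module vanishes, and hence $\Gal(F_\psi/\Q)\cong(\Z/n\Z)[H]\rtimes H$.

In general, we use induction on the number of generators of the module $V$. Let $n$ be its exponent, and let $V'$ be the submodule generated by all but one of the generators. Then $H'=V'\rtimes H$ is good, and so is $(\Z/n\Z)[H']\rtimes H'$ by the first part. This group maps onto $((\Z/n\Z)[H]\times V')\rtimes H$, and hence onto $V\rtimes H$.
\end{proof}

For non-abelian kernels we need two known theorems. Let $E/\Q$ have a prime of multiplicative reduction, let $F$ be admissible, and let $\Sel(E/F)$ denote the $p^\infty$-Selmer group. Note that $E$ is modular over $F$, that it has a multiplicative place there, and that $p$ splits completely in $F$.
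\begin{enumerate}
\item[(Z)] If $L(E/F,1)\neq0$, then $E(F)$ and $\Sha(E/F)$ are finite. This is Zhang's generalisation \cite[Theorem A]{Zhang} of the theorems of Gross--Zagier and Kolyvagin--Logachev.
\item[(W)] Let $p\geq5$ be a good ordinary prime with $\Gal(F(E[p])/F)=\GL_2(\F_p)$. If $L(E/F,1)=0$, then $\Sel(E/F)$ is infinite. This is the rank zero converse theorem of Wan \cite{Wan}.
\end{enumerate}

\begin{thm}\label{nonabelian}
Let $A=E$ have a prime of multiplicative reduction, and let $p\geq5$ be a good ordinary prime with $\Gal(\Q(E[p])/\Q)=\GL_2(\F_p)$. If $H$ is good and $U$ is any finite $p$-group with an action of $H$, then $U\rtimes H$ is good.
\end{thm}

\begin{proof}
Let $F$ be a good field with group $H$. By (Z), we can write $\Sel(E/F)\cong\bigoplus_{i=1}^h\Z/p^{e_i}\Z$. Fix $e>|U|\sum e_i$. The augmentation ideal $I$ of $\Z_p[U]$ is nilpotent modulo $p$, so $I^t\subset p^e\Z_p[U]$ for some $t$. Fix an integer $m>th|U|$.

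For $u\in U$ and $1\leq j\leq m$, let $u^{(j)}$ be the function $a\mapsto u^{a_j}$ on $\{0,1\}^m$. These functions generate an $H$-stable subgroup $P$ of $U^{\{0,1\}^m}$. Evaluation at $a$ is an $H$-equivariant map $\mathrm{pr}_a:P\to U$, which is trivial for $a=0$ and surjective otherwise. Let $M$ be the field given by Proposition \ref{embedding} for $P$.

We claim that $\Sel(E/M)^P=\Sel(E/F)$. Since $E(F)[p]=0$ and $P$ is a $p$-group, $E(M)[p]=0$. So $H^1(F,E[p^\infty])=H^1(M,E[p^\infty])^P$, and it remains to see that $H^1(\Gal(M_w/F_v),E(M_w))=0$ at every place. At the archimedean places and those above $\Sigma$ we have $M_w=F_v$. At the other unramified places $E$ has good reduction, and the group vanishes by Lang's theorem. At a ramified place, $F_v=\Q_q$ with $q\in\cS_p$. The residue field of $M_w$ is a $p$-extension of $\F_q$, so the reduction of $E$ has no point of order $p$ over it. Hence $E(M_w)$ is uniquely $p$-divisible, and the claim follows.

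Let $\mathcal X$ be the Pontryagin dual of $\Sel(E/M)$. By the claim, its coinvariants are $\mathcal X_P\cong\bigoplus\Z/p^{e_i}\Z$. Lifting these generators and relations, we find that $\mathcal X$ is a quotient of the cokernel of an $h\times h$ matrix $\mathbf M$ over $\Z_p[P]$ with augmentation $\mathrm{diag}(p^{e_i})$. Let $D(a)$ be the determinant over $\Z_p$ of $\mathrm{pr}_a(\mathbf M)$ acting on $\Z_p[U]^h$. Then $D(0)=p^{|U|\sum e_i}\not\equiv0\bmod p^e$.

For $x\in P$, the element $\mathrm{pr}_a(x)\in\Z_p[U]$ is a product of factors $1+a_j(u-1)$. It is thus a polynomial in $a$ whose terms of degree $k$ have coefficients in $I^k$. It follows that $D(a)$ is congruent modulo $p^e$ to a polynomial of degree at most $th|U|<m$. Therefore
$$
\sum_{a\in\{0,1\}^m}(-1)^{a_1+\cdots+a_m}D(a)\equiv0\bmod p^e ,
$$
and $D(a)\neq0$ for some $a\neq0$.

Let $F'$ be the fixed field of $\ker(\mathrm{pr}_a)$. It is admissible, with group $U\rtimes H$. The coinvariants of $\mathcal X$ under $\ker(\mathrm{pr}_a)$ are finite because $D(a)\neq0$, so $\Sel(E/F')$ is finite. Since $F'$ is linearly disjoint from $\Q(E[p])$, we may apply (W), and we obtain $L(E/F',1)\neq0$.
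\end{proof}

\section{Lower bound}

It remains to pass from one good field to many. The first half of the next proof is the argument by which Kriz--Nordentoft \cite{KN} correct an arbitrary character by one from a fixed finite set.

\begin{prop}\label{counting}
Let $G$ be a good group with a non-trivial normal $p$-subgroup, and assume $\cS_p\neq\emptyset$. Then, for some $\kappa<1$,
$$
N(A,G;X)\gg X^{p/((p-1)|G|)}/(\log X)^\kappa .
$$
\end{prop}

\begin{proof}
Let $F$ be a good field with group $G$, and use the notation of \S\ref{integrality} with $n=p$. Let $w$ be the least value of $\ord_\fp\Theta_J(\psi)$ over all $J$ and $\psi$, and let $\overline\Theta_J:X_J\to\fp^w/\fp^{w+1}$ be the reduction of $\Theta_J$. By Proposition \ref{Theta}, for $J\subset J'$ the restriction of $\overline\Theta_{J'}$ to $X_J$ is a non-zero constant multiple of $\overline\Theta_J$.

For $\eta\in X_J$, put $(\Delta_\eta f)(\psi)=f(\psi\eta)-f(\psi)$. This operator multiplies each character of $X_J$ by an element of $\fp$. So all $(w+1)$-fold differences of $\overline\Theta_J$ vanish. Choose $k\geq0$ maximal such that $\Delta_{\eta_1}\cdots\Delta_{\eta_k}\overline\Theta_{J_0}\neq0$ for some $J_0$ and some $\eta_1,\dots,\eta_k\in X_{J_0}$. For every $J\supset J_0$, the function $\Delta_{\eta_1}\cdots\Delta_{\eta_k}\overline\Theta_J$ is constant by maximality, and it is non-zero. Hence $\Theta_J$ does not vanish identically on any coset of $X_{J_0}$.

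Let $\mathcal D>1$ be a square-free product of primes in $\cQ\setminus J_0$. We have shown that there is $\psi\in X_{J_0}\prod_{q\mid\mathcal D}\psi_q$ such that $F_\psi$ is good. As in Theorem \ref{abelian}, $\Gal(F_\psi/\Q)\cong\F_p[G]\rtimes G$. For $q\mid\mathcal D$, the inertia group at $\fq$ is the common kernel of the $\psi^\sigma$ with $\sigma\neq1$. It is independent of $q$, and we may choose the isomorphism so that it is generated by $1\in\F_p[G]$.

Let $Z$ be a minimal normal $p$-subgroup of $G$, viewed as an $\F_p[G]$-module, and let $z\in Z$ be non-trivial. The surjection
$$
\F_p[G]\rtimes G\longrightarrow G,\qquad(c,g)\longmapsto(c\cdot z)g,
$$
cuts out a subfield $F(\mathcal D)$ of $F_\psi$ with group $G$, which is good by Lemma \ref{subfield}. Each $q\mid\mathcal D$ is tamely ramified in it with index $p$. Its other ramified primes lie in $J_0$ or ramify in $F$. So the fields $F(\mathcal D)$ are distinct, and their discriminants are $O(\mathcal D^{|G|(p-1)/p})$. If $\delta>0$ is the density of $\cQ$, the number of $\mathcal D\leq Y$ is $\gg Y/(\log Y)^{1-\delta}$ (see \cite{Serre}). The proposition follows with $\kappa=1-\delta$.
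\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmA} and \ref{ThmB}]
Take a chain \eqref{chain}, with all $U_i$ abelian in the case of Theorem \ref{ThmA}. The $p_i$ are exactly the primes dividing $|G|$, and every $\cS_{p_i}$ is non-empty, by hypothesis or by Lemma \ref{irreducible}. The group $G_r=1$ is good because $L(A,1)\neq0$. If $G_i$ is good, then $U_i\rtimes G_i$ is good by Theorem \ref{abelian} or Theorem \ref{nonabelian}, and so is its quotient $G_{i-1}$. Hence $G$ is good, and Proposition \ref{counting} gives \eqref{count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorB}]
There are only finitely many torsion points of $E$ of degree at most $|G|$. Put the prime factors of their orders into $\Sigma$, and let $F$ be any good field with group $G$. By (Z), $E(F)$ and $\Sha(E/F)$ are finite. The field generated by $E(F)$ is unramified outside $\Sigma$ and split at $\Sigma$, so it is $\Q$.

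By Brauer's theorem, $L(E,\rho,s)$ is a product of integral powers of series $L(E/K,\chi,s)$, where $K\subset F$ and $\chi$ is a one-dimensional character of $\Gal(F/K)$. The curve $E$ is modular over $K$ by solvable descent from $F$, so these series are entire. As in Lemma \ref{subfield}, each quotient $L(E/F,s)/L(E/K,\chi,s)$ is entire too. Hence none of these series vanishes at $s=1$.
\end{proof}

\end{document}
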